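\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf \Large Polynomial integrals of magnetic geodesic flows on the 2-torus on a bounded number of energy levels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the energy levels on which a smooth geodesic flow on the 2-torus in a non-zero magnetic field has a non-constant first integral polynomial in momenta. We prove that six such levels force the metric and the field to depend on one variable, whatever the degrees of the integrals are. Outside a countable set of conformal classes two levels suffice, and this number is optimal. For a single polynomial with non-zero Kolokol'tsov constant, four levels suffice on every torus. In earlier results the number of levels grew linearly with the degree.
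\end{abstract}

\section{Introduction}

Metrics on the 2-torus whose geodesic flows have a linear or a quadratic first integral are completely described (see~\cite{Kol}). Integrals of higher degree lead to quasi-linear systems of PDEs whose periodic solutions are much harder to understand (see~\cite{BM1},~\cite{KD},~\cite{T}). A magnetic field adds a new feature to this problem: the dynamics depends on the energy, so an integral may exist on some energy levels and not on others.

We use global conformal coordinates on the torus $T=\C/\Gamma$, so that $ds^2=\Lambda(x,y)(dx^2+dy^2)$. The flow in the magnetic field $\Omega(x,y)\,dx\wedge dy$ is
$$
\dot x=H_{p_1},\quad \dot y=H_{p_2},\quad \dot p_1=-H_x+\Omega H_{p_2},\quad \dot p_2=-H_y-\Omega H_{p_1}, \eqno(1.1)
$$
where $H=(p_1^2+p_2^2)/(2\Lambda)$. Throughout the paper $\Omega\not\equiv0$, and $\Lambda$, $\Omega$ and the coefficients of polynomials in momenta are real $C^\infty$ functions on $T$. We call a level $\{H=E\}$, $E>0$, \emph{integrable} if the restriction of some polynomial in momenta to this level is non-constant and invariant under (1.1).

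\begin{example}
Let $\Lambda=\Lambda(y)$ and $\Omega=-v'(y)$, where $v$ is periodic. Then $F_1=p_1+v(y)$ is preserved by (1.1), so every level is integrable.
\end{example}

A flow which takes this form after a rotation of the plane will be called \emph{one-dimensional}. Other flows with one integrable level were found in~\cite{DGRW} and~\cite{ABM}. The question is how many integrable levels such a flow can have.

Agapov, Bialy and Mironov~\cite{ABM} showed that a flow with a quadratic integral on all levels is one-dimensional. Taimanov~\cite{T} obtained the same conclusion when a quadratic polynomial is an integral on two levels. In the analytic category, Agapov and Valyuzhenich~\cite{AV} treated degree 3 on two levels, degree 4 on three levels and an arbitrary degree $N$ on $N+2$ levels; the proof was completed in~\cite{AVS}. A remark in~\cite{AV} suggests that $\lfloor N/2\rfloor+1$ levels should be enough. These numbers come from interpolation in the energy, and for this reason they grow with $N$.

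We show that the number of levels can be chosen independently of the degree. Scale and rotate $\Gamma$ to the form $\mathbb Z+\tau\mathbb Z$ and put
$$
M=4\ \text{ if } \tau\in\Q(i),\qquad M=6\ \text{ if }\tau\in\Q(\sqrt{-3}),\qquad M=2\ \text{ otherwise}.
$$
Thus $M=2$ for all but countably many conformal classes. The roots of unity which preserve the rational span $\Gamma_\Q$ of $\Gamma$ are exactly the $M$-th roots of unity, because such a rotation has rational trace.

\begin{theorem}
Let $M=2$. If the flow (1.1) has two integrable energy levels, then it is one-dimensional.
\end{theorem}

Let a polynomial $F$ of degree $N$ be an integral on some level. The value of its homogeneous part of degree $N$ at $(p_1,p_2)=(1/2,i/2)$ does not depend on the point of $T$. This is the \emph{Kolokol'tsov constant} of $F$. In the proofs in~\cite{AV} it is normalized to be non-zero.

\begin{theorem}
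Let $F$ be a polynomial of degree $N\ge1$ and let $d=\gcd(N,M)$. If $F$ is a first integral of (1.1) on $\lfloor d/2\rfloor+1$ positive energy levels and has non-zero Kolokol'tsov constant, then the flow is one-dimensional. In particular, on every torus two levels suffice if $N$ is divisible neither by $4$ nor by $6$, three levels suffice if $N$ is not divisible by $6$, and four levels suffice for all $N$.
\end{theorem}

With no assumption on the torus and no relation between the integrals on different levels, we have the following result. It includes Theorem 1.

\begin{theorem}
If the flow (1.1) has $M$ integrable energy levels, in particular if it has six, then it is one-dimensional.
\end{theorem}

In all three theorems every polynomial integral on a level is a polynomial in $F_1$ there, and every polynomial integral on all levels is a polynomial in $F_1$ and $H$ (Lemma 1). In~\cite{AV} the last assertion was obtained for $N=3,4$.

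The number of levels in Theorem 1 cannot be lowered. This is shown by the following flow of the type found in~\cite{DGRW}; its integral is written out in section 2.

\begin{example}
Let $a,b>0$, $C>4(a^2+b^2)$ and
$$
\Lambda=C-(a^2+b^2)(\cos ax-\cos by)^2,\qquad \Omega=-a^2\cos ax-b^2\cos by .
$$
The level $\{H=1/2\}$ is integrable. If $a^2/b^2$ is irrational, then $M=2$, and by Theorem 1 no other level is integrable.
\end{example}

Multiplying the integral of this example by $(H-E_1)\cdots(H-E_s)$, we get a polynomial which is conserved on $s+1$ levels. Therefore, in a bound independent of the degree, only the levels where the integral is non-constant can be counted. We have not been able to decide whether two integrable levels always suffice when $M=4$ or $M=6$.

The paper is arranged as follows. Section 2 contains the equations on one level and states a normal form for the integral (Proposition 1). Its point is that the conditions of integrability are expressed through functions which depend polynomially on the energy and contain no constants of integration. In section 3 we derive the theorems from it. Proposition 1 is proved in sections 4--6, and a lemma on formal series is proved in the appendix.

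Several ideas come from earlier work. The splitting of the problem into a recursion and reality conditions is taken from~\cite{T}. The relation obtained at zero energy in Lemma 4 plays the role of the polynomial relation of~\cite{AV}. Critical values of an integral were used as Riemann invariants by Bialy and Mironov~\cite{BM1},~\cite{BM2}, who also exploited the ellipticity of the equations for the non-real ones. The continuation of integrals to complex momenta is the viewpoint of transport twistor spaces~\cite{BLP},~\cite{BP}. The periods in section 4 are classical analogues of the quasi-momenta of periodic operators~\cite{Kr}. Rational directions at angles which are multiples of $\pi/N$ appear, for trigonometric polynomial metrics, in~\cite{KD}.

\section{Equations on one energy level}

Fix $E>0$ and put $z=x+iy$, $p=p_1-ip_2$, $\lambda=2E\Lambda$. The mean value over $T$ with respect to $dx\,dy$ is denoted by $\langle\cdot\rangle$. The level $\{H=E\}$ is $|p|^2=\lambda$. On it the vector field (1.1), multiplied by $\Lambda$, acts on Laurent polynomials in $p$ as
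$$
Y=\frac{\lambda}{p}\,\partial_z+p\,\partial_{\bar z}+(\lambda_z+i\Omega p)\,\partial_p .
$$
The restrictions of real polynomials in momenta to the level are the functions
$$
f(z,p)=\sum_{j=-n}^{n}f_j(z)p^j,\qquad f_{-j}=\lambda^j\bar f_j . \eqno(2.1)
$$
We call $n$ the degree of $f$ if $f_n\not\equiv0$. The function $f$ is an integral if and only if $Yf=0$ for all $p\in\C^*$, that is,
$$
(f_{j-1})_{\bar z}+ij\Omega f_j+\lambda (f_{j+1})_z+(j+1)\lambda_zf_{j+1}=0 \eqno(2.2)
$$
for all $j$. Since $Yf$ is real on the level, it is enough to require (2.2) for $j\ge0$.

The equation with $j=n+1$ shows that $f_n=\alpha$ is a constant. So $n\ge1$ for a non-constant integral. Under the hypotheses of Theorem 2, $n=N$ and $\alpha$ is the Kolokol'tsov constant on each of the given levels. The equation with $j=n$ reads $(f_{n-1})_{\bar z}=-in\alpha\Omega$, whence $\langle\Omega\rangle=0$. We assume this from now on. Choose a real function $\psi$ on $T$ with $\psi_{z\bar z}=\Omega$ and put $u=-i\psi_z$. Then $u$ does not depend on $E$, and
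$$
u_{\bar z}=-i\Omega,\qquad \langle u\rangle=0,\qquad \Im(u\,dz)=-\tfrac12\,d\psi . \eqno(2.3)
$$

In Example 2 we have $\lambda=\Lambda$ and $u=2b\sin by+2ia\sin ax$. Substitution shows that (2.2) holds with $f_2=1$, $f_1=2u$ and
$$
f_0=(6a^2+2b^2)\cos^2ax+4(b^2-a^2)\cos ax\cos by-(2a^2+6b^2)\cos^2by .
$$

\begin{lemma}
If some level has an integral of degree $1$, then the flow is one-dimensional. For a one-dimensional flow every polynomial integral on a level is a polynomial in $F_1$ on that level, and every polynomial integral on all levels is a polynomial in $F_1$ and $H$.
\end{lemma}

\begin{proof}
Let $n=1$. After a rotation of the plane and a real scaling of $f$ we have $f_1=1$. Then (2.2) gives $\lambda_x=0$, $(f_0)_x=0$ and $\Omega=-(f_0)_y/2$.

Now let the flow be as in Example 1. The lines $y={\rm const}$ are closed in $T$, since $v$ is not constant. Let $f$ be an integral of degree $n\geq 1$. Its average $\hat f$ along these lines is an integral with the same leading coefficient $\alpha$. Write $p=\sqrt\lambda e^{i\varphi}$. Then $F_1=\sqrt\lambda\cos\varphi+v$, and the flow acts on functions of $(y,\varphi)$ by $(F_1)_\varphi\partial_y-(F_1)_y\partial_\varphi$. One of the functions $v\pm\sqrt\lambda$ is not constant, so $(F_1)_y\ne0$ at some point with $\sin\varphi=0$. Near this point $\hat f$ is a function of $F_1$. Hence, for $y$ near this point, $\hat f$ is even in $\varphi$, and $\alpha$ is real. The integral $f-\alpha(2F_1)^n$ has lower degree, and we conclude by induction.

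If $F$ is an integral on all levels, we obtain $F=\sum c_j(E)F_1^j$. Comparing the coefficients of $p^N,p^{N-1},\dots,p^0$ at one point of $T$ shows successively that the $c_j$ are polynomials in $E$.
\end{proof}

We shall work with complex solutions of the Hamilton--Jacobi equation
$$
(p+u)_{\bar z}=(\lambda/p)_z . \eqno(2.4)
$$
It means that the form $\omega_p=(p+u)\,dz+(\lambda/p)\,d\bar z$ is closed. For smooth $p(z)$ it is equivalent to $(\lambda/p)p_z+pp_{\bar z}=\lambda_z+i\Omega p$. Therefore, if $Yf=0$, any simple solution $p(z)$ of $f(z,p)={\rm const}$ satisfies (2.4).

A continuous function $p:T\to\C$ is called \emph{admissible} if $|p|^2\ge\lambda$ and (2.4) holds in the sense of distributions. An admissible function is a \emph{root} of $f$ if $f(z,p(z))$ is a constant. We denote this constant by $c(p)$. Uniform limits of roots are roots. The next lemma, applied to $p^n(f-c)/\alpha$, shows that the roots with $|c|\le R$ form a compact subset of $C(T)$.

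\begin{lemma}
Consider monic polynomials of degree $s$ whose coefficients lie in a bounded subset of $C^1(T)$. The continuous functions on $T$ which annihilate one of these polynomials are uniformly bounded and uniformly H\"older with exponent $1/s$.
\end{lemma}

\begin{proof}
Boundedness is clear. If $|z'-z|\le\varepsilon$, then the polynomial at $z$ takes a value of modulus at most $C\varepsilon$ at $p(z')$. So $p(z')$ lies in the union of $s$ discs of radius $(C\varepsilon)^{1/s}$. The image of the disc $|z'-z|\le\varepsilon$ is connected, hence its diameter is at most $2s(C\varepsilon)^{1/s}$.
\end{proof}

Equation (2.4) has a canonical formal solution, whether or not the level is integrable. The following lemma is proved in the appendix.

\begin{lemma}
For every real $E$, equation (2.4) has a unique formal solution
$$
p=\kappa+\sum_{j\ge0}P_j(z)\kappa^{-j},\qquad P_j\in C^\infty(T),\quad\langle P_j\rangle=0 .
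$$
The inverse series $\kappa=K(z,p)$ satisfies $YK=0$, and $K=p+u$ for $E=0$. For $d\ge1$ the coefficient $G_j$ in the expansion
$$
K^d=\sum_{j\le d}G_j(z,E)\,p^j
$$
is a polynomial in $E$ of degree at most $(d-j)/2$.
\end{lemma}

In particular $G_0(z,0)=u^d$, $G_1(z,0)=d\,u^{d-1}$ and $G_{-1}(z,0)=0$. So $\widetilde G=G_{-1}/\lambda$ is also a polynomial in $E$, and
$$
\deg_EG_0\le d/2,\qquad \deg_EG_1\le (d-1)/2,\qquad\deg_E\widetilde G\le (d-1)/2 . \eqno(2.5)
$$
For a constant $\varepsilon$ with $|\varepsilon|=1$ consider the conditions
$$
G_0=\varepsilon\,\overline{G_0},\qquad \widetilde G=\varepsilon\,\overline{G_1}\qquad\text{on }T. \eqno(2.6)
$$
A non-contractible closed curve has \emph{direction} $\gamma$, $|\gamma|=1$, if its class in $H_1(T)=\Gamma$ is a real multiple of $\gamma$. We do not distinguish the directions $\gamma$ and $-\gamma$.

\begin{proposition}
Let the flow be not one-dimensional, and let $f$ be an integral of degree $n\ge1$ with leading coefficient $\alpha$ on the level $\{H=E\}$. Then there are a common divisor $m\ge2$ of $n$ and $M$ and a number $\gamma$, $|\gamma|=1$, such that:

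{\rm(a)} $\alpha\bar\gamma^n$ is real, and the reflection $z\mapsto\gamma^2\bar z$ preserves $\Gamma_\Q$;

{\rm(b)} for every positive multiple $d$ of $m$, conditions (2.6) hold at this energy with $\varepsilon=\bar\gamma^{2d}$;

{\rm(c)} for each of two different directions there is a root $p$ of $f$ such that $|p|^2=\lambda$ along a closed curve of that direction.
\end{proposition}

\section{Several energy levels}

Here we prove the theorems, assuming Proposition 1. Suppose, to the contrary, that the flow is not one-dimensional. In each case we shall contradict the following lemma.

\begin{lemma}
Let the flow be not one-dimensional and let $d\ge1$. Then conditions (2.6) cannot hold for all sufficiently small $E\ge0$, even if $\varepsilon$ depends on $E$.
\end{lemma}

\begin{proof}
Suppose they hold. For $E=0$ we get $u^d=\varepsilon\bar u^d$, so $\nabla\psi$ takes values in a finite union of lines through the origin. Near a point where $\nabla\psi\ne0$ its direction is constant, and $\psi$ depends on one linear coordinate. It follows that $\nabla\psi$ is constant along the whole straight line through this point orthogonal to $\nabla\psi$. Two such lines cannot cross, so they are all parallel. Thus $u$ is constant on each line of a family $\mathcal L$ of parallel lines filling the plane.

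For small $E>0$ choose $\alpha$ with $\alpha^2\varepsilon=1$, and define $f^E$ by (2.1) with $f_j=\alpha G_j$, $0\le j\le d$. By (2.6), $f_0$ is real and $f_{-1}=\alpha G_{-1}$. The equations (2.2) with $j\ge0$ involve only the coefficients with indices $\ge-1$, so they follow from $YK^d=0$. Hence $f^E$ is an integral of degree $d$. Its leading coefficient has modulus 1, and its coefficients are bounded in $C^1$ as $E\to0$.

By Proposition 1(c), $f^E$ has a root $p^E$ with $|p^E|^2=2E\Lambda$ on a closed curve whose direction is not that of $\mathcal L$. The constant $c(p^E)$ is a value of $f^E$ on the real level, so it stays bounded. By Lemma 2, $p^E$ converges uniformly to a function $p^0$ along a sequence $E\to0$. Since $|\lambda/p^E|\le\sqrt\lambda\to0$, equation (2.4) gives $(p^0+u)_{\bar z}=0$. So $p^0=\kappa_0-u$ with a constant $\kappa_0$.

A lift of our curve to the plane meets every line of $\mathcal L$, and at the points of intersection $|p^E|=\sqrt{2E\Lambda}\to0$. Hence $u=\kappa_0$ on every line of $\mathcal L$. By (2.3), $\Omega\equiv0$, a contradiction.
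\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $m_i,\gamma_i$ be given by Proposition 1 on the $i$-th level. Every $m_i$ divides $d$. The rotation by $\rho=(\gamma_i/\gamma_j)^2$ is a product of two reflections preserving $\Gamma_\Q$. Also $\rho^N=1$, because $\gamma_i^{2N}=\alpha/\bar\alpha$ for all $i$. Hence $\rho^M=1$, and so $\rho^d=1$.

Thus (2.6) holds with one and the same $\varepsilon$ at $\lfloor d/2\rfloor+1$ values of $E$. By (2.5) it holds for all real $E$. This contradicts Lemma 4.
\end{proof}

\begin{proof}[Proof of Theorems 1 and 3]
Take $d=M$. By Proposition 1, (2.6) holds on each of the $M$ levels, with constants $\varepsilon$ which may differ. We eliminate these constants. Choose $z_0$ with $u(z_0)\ne0$ and put
$$
a(E)=\overline{G_1(z_0,E)},\qquad b(E)=\widetilde G(z_0,E).
$$
On each of the levels $b=\varepsilon a$, and therefore
$$
a\,G_0=b\,\overline{G_0},\qquad a\,\widetilde G=b\,\overline{G_1}\qquad\text{on }T. \eqno(3.1)
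$$
Since $M$ is even, (2.5) shows that all terms of (3.1) have degree at most $M-1$ in $E$. So (3.1) holds for all real $E$. For small $E\ge0$ we have $a(E)\ne0$ and $G_0(z_0,E)\ne0$. Then $|b/a|=1$, and (2.6) holds with $\varepsilon=b/a$. This contradicts Lemma 4.
\end{proof}

\section{Roots of an integral}

In sections 4--6 the energy is fixed, and $f$ is an integral of degree $n\ge1$ with leading coefficient $\alpha$. In the fibre over $z$, the \emph{circle} is $|p|^2=\lambda(z)$, and a point is \emph{exterior} if $|p|^2>\lambda(z)$.

For an admissible function $p$ and $|\gamma|=1$ put
$$
\kappa=\langle p\rangle,\qquad \mu=\langle\lambda/p\rangle,\qquad \eta=\kappa-\bar\mu,\qquad \Pi_\gamma=\gamma\kappa+\bar\gamma\mu .
$$
The period of $\omega_p$ along a curve of class $s\gamma\in\Gamma$, $s\in\R$, is $s\Pi_\gamma$. Note that
$$
\Re\Pi_\gamma=\Re\big(\gamma(\kappa+\bar\mu)\big),\qquad \Im\Pi_\gamma=\Im(\gamma\eta).
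$$
So $\Pi_\gamma$ is real exactly when $\eta$ lies on the line $\ell_\gamma=\bar\gamma\R$.

We write $p\sim q$ if at each point of $T$ either $p=q$ or both values lie on the circle. The symbol $\Delta$ will denote the difference of a quantity for $p$ and for $q$.

\begin{lemma}
Let $p,q$ be admissible.

{\rm(a)} $|\Delta\mu|\le|\Delta\kappa|$, with equality if and only if $p\sim q$. Also, $p\sim q$ if and only if $\Delta\eta=0$.

{\rm(b)} If $\Im\Delta\Pi_\gamma=0$ and $p\not\sim q$, then the real numbers $\Delta\Pi_\gamma$ and $\gamma\Delta\eta$ are non-zero and have the same sign. In particular, $\Delta\Pi_\gamma=0$ implies $p\sim q$.

{\rm(c)} If $p,q$ are H\"older continuous and $|p|^2>\lambda$ everywhere, then $p-q$ vanishes either identically or nowhere.
\end{lemma}

\begin{proof}
If a form $A\,dz+B\,d\bar z$ is closed, the non-constant Fourier coefficients of $A$ and $B$ have equal moduli. Applying this to $\omega_p-\omega_q$, we get
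$$
\Big\langle|p-q|^2\Big(1-\frac{\lambda^2}{|pq|^2}\Big)\Big\rangle
=|\Delta\kappa|^2-|\Delta\mu|^2
=\Re\big((\Delta\kappa+\Delta\bar\mu)\,\overline{\Delta\eta}\big). \eqno(4.1)
$$
The left side is non-negative and vanishes exactly when $p\sim q$. If $p\sim q$, then $p-\lambda/\bar p=q-\lambda/\bar q$, so $\Delta\eta=0$. This proves (a). In case (b) the right side of (4.1) equals $\Delta\Pi_\gamma\cdot\gamma\Delta\eta$.

In case (c) we have $\omega_p-\omega_q=(p-q)(dz+\nu\,d\bar z)$, where $\nu=-\lambda/(pq)$ is H\"older continuous and $|\nu|<1$. By the Korn--Lichtenstein theorem (see~\cite{Ch}), for such $\nu$ there are local $C^1$ coordinates $w$ with $dw=w_z(dz+\nu\,d\bar z)$ and $w_z\ne0$. They make $T$ a Riemann surface of genus one. The closed form $\omega_p-\omega_q$ has type $(1,0)$ on this surface, so it is a holomorphic differential. A non-zero holomorphic differential in genus one has no zeros.
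\end{proof}

Let $\cS\subset C(T)$ be the set of roots with $c\notin\R$, and let $\overline\cS$ be its closure. Since $f$ is real on the circle, the elements of $\cS$ are exterior everywhere. Put
$$
D_z=\{p:\ |p|^2>\lambda(z),\ f(z,p)\notin\R\}.
$$
Fix a point $z_0$, and let $B$ be the finite set of critical values of $f(z_0,\cdot)$.

For large $p$ the function $k=(f/\alpha)^{1/n}=p+O(1)$ is invertible in $p$. So for large $k$ we have a root $p_k=k+O(1)$ with $c=\alpha k^n$. Every root with large $|c|$ is of this form.

\begin{lemma}
The set $\cS$ is a Riemann surface, not necessarily connected, and for every $z$ the map $p\mapsto p(z)$ is a biholomorphism $\cS\to D_z$. The map $c:\cS\to\C\setminus\R$ is proper, and outside $B$ it is an unramified $n$-sheeted covering. In particular, all non-real critical values of $f(z,\cdot)$ at exterior points belong to $B$.
\end{lemma}

\begin{proof}
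For $c\notin\R$ the equation $f(z,p)=c$ has no solutions on the circle. Counted with multiplicity, it therefore has $n$ exterior solutions, as it does for large $c$.

Consider the set of $c\in\C\setminus(\R\cup B)$ for which there are $n$ distinct roots. It contains all large non-real $c$. It is open: by Lemmas 2 and 5(c) the roots are distinct at every point, so they are simple, and the implicit function theorem applies. It is closed in $\C\setminus(\R\cup B)$ by compactness, since the limit roots take distinct values at $z_0$. Hence it is all of $\C\setminus(\R\cup B)$.

By compactness again, the map $\cS\to D_z$ is proper and onto. By Lemma 5(c) it is injective, so it is a homeomorphism. The resulting maps $D_z\to D_{z'}$ are continuous and preserve $f$. Hence they are holomorphic.
\end{proof}

Thus $c,\kappa,\mu$ are holomorphic on $\cS$, and every component of $\cS$ contains roots $p_k$ with arbitrarily large $k$. We turn to real values of $c$.

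\begin{lemma}
If $f_p=0$ and $df\ne0$ at a point of $T\times\C^*$, then this point lies on the circle and $f_{pp}\ne0$ there.
\end{lemma}

\begin{proof}
The number of distinct zeros of $f_p(z,\cdot)$ is bounded and lower semicontinuous. So it is locally constant on an open dense set $T'\subset T$. Over $T'$ the zeros have locally constant multiplicities and depend smoothly on $z$.

Suppose that the point is exterior. Moving it slightly, we may assume that it lies over $T'$. The critical value $r(z)=f(z,p(z))$ satisfies $dr\ne0$, and $Yf=0$ gives
$$
(\lambda/p)\,r_z+p\,r_{\bar z}=0 . \eqno(4.2)
$$
Hence $|r_{\bar z}|<|r_z|$, and $r$ is a local diffeomorphism. It takes infinitely many non-real values, contrary to Lemma 6. Points inside the circle are excluded by the symmetry $f(z,\lambda/\bar p)=\overline{f(z,p)}$.

Now let the point $(z_*,p_*)$ lie on the circle, and suppose that $f_{pp}=0$ there. The equation $Yf=0$ and its derivative in $p$ give, at this point,
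$$
\bar p f_{pz}+pf_{p\bar z}=-2f_{\bar z}\ne0 .
$$
So over the line $z=z_*+s\bar p_*$, $s\in\R$, the principal part of $f_p$ is $a(p-p_*)^l+bs$ with $l\ge2$ and $ab\ne0$. The nearby zeros of $f_p$ are $p_*+(-bs/a)^{1/l}(1+o(1))$. The circle moves only by $O(s)$. For a suitable sign of $s$ one of these zeros is therefore off the circle, and $df\ne0$ there. This has just been excluded.
\end{proof}

We call the points described in Lemma 7 \emph{folds}. Near a fold
$$
f=r(z)\pm\zeta^2, \eqno(4.3)
$$
where $r$ is real, $dr\ne0$, and $\zeta(z,p)$ is a holomorphic coordinate in the fibre, smooth in $z$, in which the exterior is $\Im\zeta>0$. By (4.2), the level curves of $r$ are tangent to the vector $\bar p$ taken at $\zeta=0$.

A real number $c$ is \emph{regular} if $df\ne0$ on $\{f=c\}\subset T\times\C^*$. By Sard's theorem for $\Re f$ and the properness of $f$, the regular numbers form an open dense subset of $\R$.

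Take a small disc whose real diameter $I$ consists of regular numbers. Over each open half-disc $\cS$ has $n$ sheets $c\mapsto p(c)$, which we call upper and lower \emph{branches}. Each branch extends continuously to $I$. Indeed, its cluster set at a point of $I$ is compact and connected in $C(T)$, and its elements take only finitely many values at each $z$.

\begin{lemma}
Each branch has one of the following types, the same for all $c\in I$.

\emph{Exterior}: $|p(c)|^2>\lambda$ everywhere.

\emph{Circular}: $|p(c)|^2\equiv\lambda$. In this case $\eta(p(c))=0$.

\emph{Mixed}: $Z=\{|p(c)|^2=\lambda\}$ is a non-empty finite union of disjoint closed annuli, bounded by non-contractible curves of a direction $\gamma$ independent of $c$. In this case $\eta(p(c))\in\ell_\gamma$.

A non-circular branch $p$ has a \emph{partner}, that is, a branch $p'$ on the other side of $I$ with $p'(c)\sim p(c)$ for all $c\in I$. No third branch is equivalent to $p$ at any point of $I$. In the mixed case $p'(c)$ and $p(c)$ differ at all interior points of $Z$. Mixed branches exist over some interval $I$.
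\end{lemma}

\begin{proof}
For $c\in I$ every solution of $f=c$ is simple or a fold. Count the exterior solutions near it for nearby non-real $c$. We find that exactly one upper and one lower branch pass through each exterior solution and through each fold. Exactly one branch in all passes through a simple solution on the circle.

Near a point where $p(c)$ is a simple solution on the circle, it stays on the circle. Near a point where it is a fold, (4.3) shows that $p(c)$ is exterior on one side of the curve $r=c$, and is a simple solution on the circle on the other side. So $Z$ is a compact domain whose smooth boundary is the set of fold points. If there are none, $p(c)$ is exterior or circular. Both properties persist for nearby real $c$.

Each boundary curve of $Z$ is tangent to the continuous non-vanishing vector field $\overline{p(c)}$ on $T$, so it cannot bound a disc. The boundary curves are disjoint, hence they have a common direction $\gamma$, and $Z$ consists of annuli. On $Z$ the form $\omega_{p(c)}-u\,dz$ is real. By (2.3), $\Pi_\gamma(p(c))$ is real.

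Let $C$ be a boundary curve, and let $p'$ be the second branch through one of the folds of $p(c)$ over $C$. By (4.3) the set where $p'(c)=p(c)$ is open and closed in $C$. So the two roots have the same period along $C$, and $p'(c)\sim p(c)$ by Lemma 5(b). For nearby real $c$ both branches pass through the folds over a nearby level curve of $r$. Thus the type, the direction and the partner are locally constant on $I$, and hence constant.

For an exterior branch take the second branch through one of its points. By Lemma 5(c) and the implicit function theorem, the two branches coincide on $I$. The assertions about a third branch and about the interior of $Z$ follow from the count at the beginning of the proof.

If there is a fold, then $r$ takes a regular value near it, and we obtain a mixed branch. Suppose that there are no folds. Then the critical values are locally constant on $T'$, so $f_{\bar z}$ vanishes at each zero of $f_p$ with at least the same multiplicity. The polynomial $p^nf_{\bar z}$ has degree less than $2n$ and has $2n$ zeros. Hence $f_{\bar z}\equiv0$, and $(f_{n-1})_{\bar z}=-in\alpha\Omega$ gives $\Omega\equiv0$, a contradiction.
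\end{proof}

A root equivalent to a non-circular root $p(c)$ has the same value of $c$. So the only elements of $\overline\cS$ equivalent to $p(c)$ are $p(c)$ and $p'(c)$.

\section{Reflections}

The directions $\gamma$ of mixed branches, and the corresponding lines $\ell_\gamma$, will be called \emph{resonant}. Each of them produces a symmetry of $\cS$.

\begin{lemma}
Let $\gamma$ be resonant. Then $\alpha\bar\gamma^n$ is real, and $\Pi_\gamma(p_k)$ is a Laurent series in $\gamma k$ with real coefficients. There is an antiholomorphic involution $\sigma_\gamma$ of $\cS$ with
$$
c\circ\sigma_\gamma=\bar c,\qquad \Pi_\gamma\circ\sigma_\gamma=\overline{\Pi_\gamma}.
$$
It acts on large $k$ as the reflection in $\ell_\gamma$, and it takes each mixed branch of direction $\gamma$ to its partner.
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_\gamma$. By Lemma 5(b), $\Pi$ is injective on $\cS$. For mixed partners $p,p'$ of direction $\gamma$, the values of $\Pi$ on $I$ are equal and real. The reflection principle gives
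$$
\Pi(p'(\bar c))=\overline{\Pi(p(c))}. \eqno(5.1)
$$
By Lemma 6 this identity continues along all paths in the half-plane which avoid $B\cup\bar B$. In particular it continues to large $c$.

Near infinity $\Pi=\gamma k+O(1)$ is a coordinate, and $c=\alpha\bar\gamma^n\Pi^n+\dots$ is a Laurent series in it. By (5.1) this series has real coefficients. Extracting the $n$-th root and inverting, we see that $\Pi$ is a real series in $\gamma k$. So the reflection $k\mapsto\bar\gamma^2\bar k$ conjugates both $c$ and $\Pi$.

Now continue back from infinity in every component of $\cS$, and use compactness at the finitely many omitted points. For each $p\in\cS$ we get a root with the conjugate values of $c$ and $\Pi$. Thus $\sigma_\gamma=\Pi^{-1}\circ\overline\Pi$ is defined on all of $\cS$ and has the stated properties.
\end{proof}

The involution $\sigma_\gamma$ exchanges upper and lower branches. By compactness, the set $\Pi_\gamma(\overline\cS)$ is symmetric with respect to the real axis. We shall recognize mixed partners as the ends of horizontal gaps in this set.

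\begin{lemma}
Let $p,p'$ be mixed partners of direction $\delta$, and let $|\gamma|=1$, $\gamma\ne\pm\delta$. For $c\in I$ the points $\Pi_\gamma(p(c))$ and $\Pi_\gamma(p'(c))$ have the same imaginary part $h(c)$, and no point of $\Pi_\gamma(\overline\cS)$ lies strictly between them. They are distinct for $c$ in an open dense subset of $I$. The function $h$ is strictly monotone.
\end{lemma}

\begin{proof}
The imaginary parts agree because $\eta(p(c))=\eta(p'(c))$. The map $c\mapsto\eta(p(c))\in\ell_\delta$ is continuous, and it is injective by Lemma 5(a). Hence $h$ is strictly monotone.

Suppose that $q\in\overline\cS$ and that $\Pi_\gamma(q)$ lies strictly between the two points. Then $q$ is neither $p(c)$ nor $p'(c)$, so $q\not\sim p(c)$. Lemma 5(b), applied to $p(c)$ and to $p'(c)$, gives opposite signs for $\gamma(\eta(q)-\eta(p(c)))$. This is impossible.

Suppose that the two points coincide for all real $c$ near $c_1$. The values of $\Pi_\delta$ also coincide. So $\kappa$ and $\mu$ on the two branches glue into holomorphic functions $\kappa(c),\mu(c)$ near $c_1$. Let $q$ be equal to $p'(c_1)$ on one annulus of $Z$ and to $p(c_1)$ elsewhere. This function is admissible, since near each point it agrees with one of the two roots. Also $q\sim p(c_1)$.

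The form $\omega_q-\omega_{p(c_1)}$ is real, has no zeros inside the annulus, and vanishes on its connected complement. It is not exact, because a primitive would have an extremum inside the annulus. Hence $(\kappa(q),\mu(q))\ne(\kappa(c_1),\mu(c_1))$. By Lemma 5(a), the function
$$
\frac{\mu(c)-\mu(q)}{\kappa(c)-\kappa(q)}
$$
is holomorphic near $c_1$, has modulus 1 at $c_1$, and has modulus less than 1 for non-real $c$. This contradicts the maximum principle.
\end{proof}

\begin{lemma}
Each $\sigma_\gamma$ preserves the types of branches and takes partners to partners. The reflection in a resonant line preserves the set of resonant lines.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_\gamma$, $\Pi=\Pi_\gamma$. If $p$ is circular, then $\Pi(p(c))$ is real. So $\sigma p(c)\sim p(c)$, and $\sigma p$ is circular. Mixed branches of direction $\gamma$ are covered by Lemma 9.

Let $p,p'$ be mixed partners of direction $\delta\ne\pm\gamma$, and let $h$ be as in Lemma 10. Since $\Im\Pi(\sigma p(c))=-h(c)\not\equiv0$, the branch $\sigma p$ is neither circular nor mixed of direction $\gamma$. Suppose that it is exterior. Then it continues holomorphically across $I$, so $\Pi(\sigma p(c))$ is an interior point of $\Pi(\overline\cS)$ for every $c\in I$. By symmetry the same holds for $\Pi(p(c))$, contrary to Lemma 10. So $\sigma p$ is mixed, of some direction $\delta'\ne\pm\gamma$. Let $q$ be its partner.

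Choose $c\in I$ such that the two points in Lemma 10 are distinct both for the pair $p,p'$ and for the pair $\sigma p,q$. Put
$$
J=\{s\in\R:\ s+ih(c)\in\Pi(\overline\cS)\}=\{s\in\R:\ s-ih(c)\in\Pi(\overline\cS)\}.
$$
The point $s_0=\Re\Pi(p(c))=\Re\Pi(\sigma p(c))$ is an end of a gap of $J$ whose other end is $\Re\Pi(p'(c))$. It is also an end of a gap whose other end is $\Re\Pi(q(c))$.

The point $s_0$ is not isolated in $J$. Indeed, $h$ is strictly monotone, so on each small half-circle around $c$ the function $\Im\Pi(p(\cdot))$ takes the value $h(c)$ at a non-real point. By Lemma 5(b) the value of $\Pi$ there differs from $\Pi(p(c))$.

Therefore the two gaps coincide, and $\Pi(q(c))=\Pi(\sigma p'(c))$. By Lemmas 5(b) and 8, $q=\sigma p'$. This means that $\sigma_{\delta'}\sigma=\sigma\sigma_\delta$ on the branch $p$. The identity continues to an open set of large $k$, and shows that $\ell_{\delta'}$ is the reflection of $\ell_\delta$ in $\ell_\gamma$.

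Since the involution $\sigma$ preserves two of the types, it preserves the third. The images of exterior partners have equal values of $\Pi$ on $I$, so they are partners.
\end{proof}

\begin{lemma}
The resonant lines are $m\ge1$ lines at equal angles $\pi/m$, where $m$ divides $n$ and $M$. If $m\ge2$, then $z\mapsto\gamma^2\bar z$ preserves $\Gamma_\Q$ for every resonant $\gamma$.
\end{lemma}

\begin{proof}
Resonant lines exist by Lemma 8, and the angles between them are multiples of $\pi/n$ by Lemma 9. By Lemma 11 adjacent angles are equal. So $m$ divides $n$.

The $m$ lines $\gamma\R$ are spanned by vectors of $\Gamma$. If $m=2$, they are orthogonal, and the reflections in them preserve $\Gamma_\Q$. Let $m\ge3$. A non-zero vector of $\Gamma\cap\gamma\R$ is a sum of two vectors of $\Gamma_\Q$ lying on the two neighbouring lines. These vectors form a basis of $\Gamma_\Q$, and the reflection in $\gamma\R$ exchanges them. In both cases the product of two adjacent reflections shows that $e^{2\pi i/m}$ preserves $\Gamma_\Q$. So $m$ divides $M$.
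\end{proof}

\section{Normal form of the integral}

\begin{lemma}
There is an integral $g$ of the form (2.1) and of degree $m$ such that $f$ is a real polynomial in $g$. Regarded as a function on $\cS$, it satisfies $g\circ\sigma_\gamma=\bar g$ for all resonant $\gamma$.
\end{lemma}

\begin{proof}
\emph{Step 1. Extension from $D_z$.}
Let $X_z=\{|p|^2\ge\lambda(z)\}$. The set $X_z\setminus D_z$ is a finite graph of analytic arcs with vertices at critical points of $f(z,\cdot)$. Points with regular values of $f$ are dense in it. Near any of its points the graph cuts $D_z$ into finitely many sectors. By the cluster set argument used for branches, the map $D_z\to\cS$ extends continuously to the closure of each sector. At an exterior point with regular value the two limits belong to partners.

Consequently, suppose that a function on $\cS\cong D_z$ extends continuously to each closed sector and has equal boundary values on partners. Then it extends continuously to $X_z$. Indeed, the limits from two sides of an edge agree on a dense subset, hence on the whole edge, and consecutive sectors at a vertex share an edge.

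In particular, $\eta$ extends to a continuous map $\eta_z:X_z\to\C$, and $\eta(p)=\eta_z(p(z))$ for $p\in\overline\cS$. By Lemma 5(a), $\eta_z$ is injective on the exterior. At infinity $\eta_z(p)=p+O(1)$. Let $L$ be the union of the resonant lines. By Lemma 8 and continuity, $\eta_z$ maps the circle into $L$. On the other hand, $\eta(p)\notin L$ for $p\in\cS$: otherwise some $\Pi_\gamma(p)$ is real, so $\sigma_\gamma p=p$ and $c(p)$ is real.

\emph{Step 2. Definition of $g$ on $\cS$.}
Let $\Sigma$ be one of the $2m$ components of $\C\setminus L$, and let $W=\eta_{z_0}^{-1}(\Sigma)$. The map $W\to\Sigma$ is injective and proper, and it is open by invariance of domain. So it is a homeomorphism, and $W$ is simply connected. The boundary of $W$ on the Riemann sphere is a continuum in a finite graph, so it is locally connected. The function $f(z_0,\cdot)$ is real on this boundary. By Lemma 9, near infinity $W$ is the sector $k\in\Sigma$.

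Let $g$ be a conformal map of $W$ onto the upper half-plane. By Carath\'eodory's theorem on domains with locally connected boundary (see~\cite{P}), $g^{-1}$ extends continuously to the closure. Exactly one boundary point corresponds to $p=\infty$, and we normalize it to be $\infty$. The function $A=f(z_0,\cdot)\circ g^{-1}$ is real on $\R$ and tends to infinity at infinity. By the reflection principle it is a real polynomial. Since $A(g)=\alpha k^n$ and $\Sigma$ has angle $\pi/m$, we have $\deg A=n/m$.

Let $\mathcal G$ be the group generated by the $\sigma_\gamma$. Its elements are determined by their action on large $k$, so it is dihedral of order $2m$. The map $\eta$ sends each component of $\cS$ into one component of $\C\setminus L$, namely the one containing its large values of $k$. Therefore $\mathcal G$ permutes the $2m$ corresponding parts of $\cS$ simply transitively. The function $g$ is already defined on the part over $\Sigma$. We extend it to $\cS$ by the rule $g\circ\sigma_\gamma=\bar g$. Then $g$ is holomorphic and $A(g)=c$. This equation and the cluster set argument show that $g$ has boundary values on branches and extends continuously to the closed sectors of Step 1.

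\emph{Step 3. Boundary values of $g$.}
We claim that they are equal on partners, and real on mixed and circular branches. By Lemma 11 it suffices to consider a branch $p$ over $\Sigma$. Let $c\in I$.

If $\eta(p(c))\in\Sigma$, the branch is exterior, and the value of $p(c)$ at $z_0$ lies in $W$, where $g$ is continuous. Otherwise $\eta(p(c))\in\ell_\gamma$ for some resonant $\gamma$. Then the value of $p(c)$ at $z_0$ lies on $\partial W$, so the boundary value of $g$ is real. Moreover $\sigma_\gamma p(c)\sim p(c)$ by Lemma 5(b). If $p$ is not circular, its partner is therefore $\sigma_\gamma p$, on which $g$ has the same real boundary value. The claim follows.

By Step 1, for every $z$ the function $g$ extends continuously from $D_z$ to $X_z$. It is holomorphic on the exterior by Morera's theorem, it is real on the circle, and it has a pole of order $m$ at infinity. By reflection in the circle it has the form (2.1) with degree $m$. Finally, for large $p$ we have $g(z,p)=\tilde g(k(z,p))$, where $\tilde g$ is holomorphic and independent of $z$. So the coefficients of $g$ are smooth, and $Yg=0$.
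\end{proof}

\begin{proof}[Proof of Proposition 1]
By Lemmas 1 and 13, $m\ge2$. Let $\gamma$ be a resonant direction. Lemmas 8, 9 and 12 give (a), (c) and the divisibility of $n$ and $M$ by $m$. It remains to prove (b).

Replacing $z,p$ by $\bar\gamma z,\gamma p$, we may assume for the moment that $\gamma=1$. The resonant directions $\delta$ are then given by $\delta^{2m}=1$. Since $g\circ\sigma_1=\bar g$, the leading coefficient of $g$ is real, and we scale it to 1. Define a coordinate $t=k+O(1)$ at infinity by $g=t^m$. The relation $g\circ\sigma_\delta=\bar g$ shows that $\sigma_\delta$ acts by $t\mapsto\bar\delta^2\bar t$. Expand
$$
\kappa=t+\sum_{j\ge0}a_jt^{-j},\qquad \mu=\sum_{j\ge0}b_jt^{-j},\qquad b_0=0 .
$$
Since $\Pi_\delta\circ\sigma_\delta=\overline{\Pi_\delta}$, the numbers $\delta^{j+1}a_j+\delta^{j-1}b_j$ are real. Equivalently,
$$
a_j+\delta^{-2}b_j=\delta^{-2j-2}\,\bar a_j+\delta^{-2j}\,\bar b_j .
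$$
Average over $\delta$, using $m\ge2$. We get $a_j=\bar a_j$ if $m$ divides $j+1$, $a_j=\bar b_j$ if $m$ divides $j$, and $a_j=0$ otherwise. In particular, $a_0=0$.

Let $j=lm>0$. On the circle over any point $z$ the function $g$ is real and $\lambda/p=\bar p$. So the integrals
$$
\oint p\,d(g^l)\qquad\text{and}\qquad\oint\frac\lambda p\,d(g^l)
$$
along this circle are complex conjugate. Move the contour to a large circle $|t|=R$ and average over $z$. The integrals become $2\pi ija_j$ and $2\pi ijb_j$. Hence $a_j=-\bar b_j$, and so $a_j=0$. We have shown that
$$
\kappa=t\Big(1+\sum_{l\ge1}a_{lm-1}\,g^{-l}\Big),\qquad a_{lm-1}\in\R .
$$
If $m$ divides $d$, it follows that $\kappa^d=Q(g)+O(g^{-1})$ with a real polynomial $Q$.

The expansion of $p_k$ in powers of $\kappa$ satisfies the conditions of Lemma 3. So $K(z,p)$ is the value of $\kappa$ on the root through $(z,p)$. Returning to the original coordinates and using $m\ge2$, we obtain
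$$
\gamma^dK^d=Q(g)+O(p^{-2}).
$$
The function $Q(g)$ has the form (2.1). Comparing the coefficients of $p$, $1$ and $p^{-1}$, we see that $\gamma^dG_0$ is real and $\gamma^dG_{-1}=\lambda\,\overline{\gamma^dG_1}$. These are conditions (2.6) with $\varepsilon=\bar\gamma^{2d}$.
\end{proof}

\section{Appendix}

Here we prove Lemma 3. Write
$$
\frac1p=\frac1\kappa\Big(1+\sum_{j\ge0}P_j\kappa^{-j-1}\Big)^{-1}=\sum_{j\ge1}R_j\kappa^{-j}.
$$
Give $P_j$ the weight $j+1$. Then $R_j$ is a polynomial of weight $j-1$ in $P_0,\dots,P_{j-2}$ with constant coefficients. Equation (2.4) is equivalent to
$$
(P_0+u)_{\bar z}=0,\qquad (P_j)_{\bar z}=2E\,(\Lambda R_j)_z,\quad j\ge1. \eqno(7.1)
$$
The operator $\partial_{\bar z}$ is invertible on smooth functions with zero mean. So (7.1) gives $P_0=-u$ and determines all the other $P_j$ in succession. By induction, $P_j$ is a polynomial in $E$ of degree at most $(j+1)/2$. For $E=0$ we have $P_j=0$ when $j\ge1$, so $K=p+u$.

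By the homogeneity of the inversion of a series, $G_j$ is a polynomial of weight $d-j$ in $P_0,P_1,\dots$ with constant coefficients. Hence $\deg_EG_j\le(d-j)/2$. Finally, differentiating the identity $K(z,p(z,\kappa))=\kappa$ in $z$ and $\bar z$, we find
$$
YK=K_p\Big(\lambda_z+i\Omega p-\frac\lambda p\,p_z-p\,p_{\bar z}\Big),
$$
which vanishes by (2.4). \qed

\end{document}
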